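\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\G}{\mathbb G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Cor}[Pro]{Corollary}
\newtheorem{Def}[Pro]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Entire minimal graphs in higher Heisenberg groups]{Finite dimensionality of the space of entire minimal graphs in higher Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entire $H$-minimal graphs over the horizontal plane of $\Hy^1$ depend on an arbitrary function. We prove that in $\Hy^2$ and $\Hy^3$ the set of all such graphs has finite Hausdorff dimension, and that finitely many linear functionals determine the graph. No condition is imposed on the growth or on the characteristic locus. The same holds in the Riemannian Heisenberg groups of dimensions five and seven and, under a quadratic growth bound, in every $\Hy^n$ with $n\ge2$.
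\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The Bernstein problem asks how many entire minimal graphs there are. Over $\R^N$ with $N\le7$ there are only the hyperplanes, by the work of Bernstein \cite{Be}, Fleming \cite{Fl}, De Giorgi \cite{DG}, Almgren \cite{Al} and Simons \cite{Si}. For $N\ge8$ there are others \cite{BDG}.

In the first Heisenberg group $\Hy^1$, the entire $H$-minimal graphs over the $xy$-plane were found by Cheng, Hwang, Malchiodi and Yang \cite{CHMY} and by Garofalo and Pauls \cite[Theorem D]{GP}. In the normalization used below they are, up to isometries, the planes and the surfaces
\begin{equation}\label{H1}
t\ =\ xy+g(x),\qquad g\in C^2(\R)\ \text{arbitrary}.
\end{equation}
For the Riemannian Heisenberg group of dimension three, Fern\'andez and Mira \cite{FM} showed that the entire minimal graphs depend on a holomorphic quadratic differential. In both cases the space of solutions is infinite dimensional.

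These classifications rest on rulings and on complex analysis, and neither tool is available in $\Hy^n$ for $n\ge2$. The conjecture discussed in \cite{GP} was that, in low dimensions, an entire minimal graph without characteristic points should be a vertical hyperplane. In $\Hy^1$ it becomes true when stability is added \cite{BSV,DGNP,HRR}. For $n\ge2$ it fails even for perimeter minimizers: Giovannardi and Verzellesi \cite{GV} have recently constructed non-characteristic entire solutions $t=\ip xy+u(x)$. Together with the planes and the quadrics $t=x_1y_1+\dots+x_jy_j$, their examples leave no room for a flatness theorem. The question that remains is whether the entire solutions are rigid at all, or whether they contain free functions as in \eqref{H1}. We answer it in $\Hy^2$ and $\Hy^3$.

To treat the Riemannian and the sub-Riemannian problems together, we work in $\G=\Hy^n\times\R^k$, with $k\ge0$. Let $N=2n+k$, write $z=(x,y,s)\in\R^n\times\R^n\times\R^k$, and put $Jz=(-y,x,0)$. Then $\G$ is $\R^N\times\R$ with the product
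\[
(z,t)(z',t')\ =\ (z+z',\,t+t'+\ip{Jz}{z'}).
\]

\begin{Def}
We denote by $\cM$ the set of all $f\in C^2(\R^N)$ whose graph $t=f(z)$ is $H$-minimal, that is,
\begin{equation}\label{mse}
\dv\frac{Jz-\nabla f}{|Jz-\nabla f|}\ =\ 0\qquad\text{wherever }\nabla f\ne Jz .
\end{equation}
\end{Def}

We measure distances in the Hilbert space $\cX=L^2(\R^N,e^{-|z|^2}dz)$. We say that a subset of $\cX$ has \emph{dimension at most $D$} if it is a countable union of sets of upper box dimension at most $D$. Its Hausdorff dimension is then at most $D$. Our main result is the following.

\begin{MThm}[\textbf{of Bernstein type}]\label{A}
Let $n\ge2$ and $2n+k\le7$; in particular, $\G$ may be $\Hy^2$ or $\Hy^3$. Then $\cM$ is contained in $\cX$ and has finite dimension. Moreover, there are finitely many functions $\phi_1,\dots,\phi_m\in\cX$ such that any $f,g\in\cM$ with
\[
\ip f{\phi_i}_{\cX}\ =\ \ip g{\phi_i}_{\cX},\qquad i=1,\dots,m,
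\]
coincide.
\end{MThm}

Endow $\Hy^n$ with the left-invariant Riemannian metric which is Euclidean at the origin. The graph of $f$ is minimal for this metric exactly when $f(z)+s$ solves \eqref{mse} in $\Hy^n\times\R$. We therefore obtain the opposite of the three-dimensional picture of \cite{FM}.

\begin{MThm}\label{B}
The conclusions of Theorem \ref{A} hold for the set of all entire minimal graphs $t=f(z)$ in the Riemannian Heisenberg groups of dimensions five and seven.
\end{MThm}

The dilations of $\G$ act on $\cM$ by $f\mapsto R^{-2}f(R\,\cdot)$, so that quadratic growth plays the role which linear growth has in Euclidean space. Under a quadratic bound no restriction on $N$ is needed.

\begin{MThm}\label{C}
Let $n\ge2$, $k\ge0$ and $\Lambda>0$. The conclusions of Theorem \ref{A} hold for
\[
\cM_\Lambda\ =\ \Big\{f\in\cM\ \Big|\ \limsup_{|z|\to\infty}\ |f(z)|/|z|^2<\Lambda\Big\}.
\]
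\end{MThm}

The surfaces \eqref{H1} with $g$ bounded show that Theorems \ref{A} and \ref{C} fail for $n=1$. We do not list the solutions, and our bound for the dimension is not explicit. We also leave open whether the growth condition can be removed when $N\ge8$.

The heart of the proof is Theorem \ref{T:diff}. It states that the normalized differences of two bounded solutions form a precompact set, however close the two solutions are. Equation \eqref{mse} is degenerate in one direction at every point and singular on the characteristic locus, so this does not follow from elliptic theory. We derive it from a Hardy inequality, and from the fact that a piece of the graph with small boundary has a potential which is almost integer valued. Both use $n\ge2$. We then regard $\cM_\Lambda$ as an invariant set for the dilations, and count its elements as one does for the attractor of a dissipative system \cite{La,EMZ}. Theorem \ref{C} may be seen as a nonlinear relative of the finite dimensionality of harmonic functions of polynomial growth \cite{CM}.

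Several ingredients have precedents. Identity \eqref{jac} is the Jacobi equation for vertical translations; see \cite{PV,GV}. The homotopy formula of Section \ref{S:pot} is of the kind developed for Rumin's complex in \cite{Ru,BFP}, and the passage to circle-valued maps is familiar from \cite{ABO}. The use of a Sobolev inequality on the graph to bound its gradient goes back to \cite{BDM}. Section \ref{S:growth} follows De Giorgi's improvement of flatness scheme; for height estimates in $\Hy^n$ see \cite{MV}. We prove these auxiliary statements in the form in which we need them.

\section{\textbf{The horizontal Gauss map and the minimal surface equation}}

From now on $n\ge2$, and $d=N+1$. For $a\in\R^N$ let $X_a=\partial_a+\ip{Jz}a T$, where $T=\partial_t$. These fields are left-invariant, and
\[
[X_a,X_c]\ =\ 2\ip{Ja}c\,T .
\]
They define the horizontal gradient $\nabla_H$ and the horizontal divergence $\dv_H$. We write $B_r(p)$ for the balls of the left-invariant distance given by the gauge $\|(z,t)\|=(|z|^4+4t^2)^{1/4}$, and $D_r$ for the Euclidean ball of $\R^N$ centered at the origin.

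To $f\in\cM$ we associate its graph $S$, its subgraph $E=\{t<f(z)\}$, and
\[
P=Jz-\nabla f,\qquad W=|P|,\qquad \nu=P/W,\qquad w=\log W .
\]
Thus $\nu$ is the horizontal Gauss map. We identify functions and measures on $S$ with those on $\R^N$. The horizontal perimeter of $E$ is then $\sigma=W\,dz$, and
\begin{equation}\label{chi}
\nabla_H\chi_E=-\nu\,\sigma,\qquad T\chi_E=-W^{-1}\sigma .
\end{equation}
The tangential horizontal gradient is $\nabla_Su=(I-\nu\otimes\nu)\nabla u$. If $u$ is the restriction to $S$ of a function $\varphi$ on $\G$, then $\nabla_Su=(I-\nu\otimes\nu)\nabla_H\varphi$. Left translations and the dilations $(z,t)\mapsto(rz,r^2t)$ preserve $\cM$. Such a dilation multiplies $W$ by $r$ and $\sigma$ by $r^d$.

The matrix $M=DP=J-D^2f$ satisfies $M-M^T=2J$, so its rank is at least $n$. The characteristic locus $\Sigma=\{P=0\}$ is therefore locally contained in a $C^1$ submanifold of codimension two. Since $\nu$ is bounded, $\dv\nu=0$ holds in the sense of distributions on all of $\R^N$; compare \cite{CHY}. The mollifications $\nu^\epsilon(z)$ are smooth horizontal fields on $\G$ with
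\begin{equation}\label{cal}
|\nu^\epsilon|\le1,\qquad \dv_H\nu^\epsilon=0,\qquad \nu^\epsilon\to\nu\quad\sigma\text{-a.e.}
\end{equation}
By calibration, $E$ minimizes the horizontal perimeter with respect to compact perturbations.

We use two standard facts about minimizers, whose boundary is always understood to be the support of the perimeter measure.
\begin{enumerate}
\item[(F1)] \emph{Density and compactness.} One has $C^{-1}r^d\le\sigma(B_r(p))\le Cr^d$ for $p\in\partial E$. Every sequence $E_j$ of minimizers has a subsequence which converges in $L^1_{loc}$ to a minimizer $E$. Then $\sigma_j\wk\sigma$, and $\partial E_j\to\partial E$ locally in the Hausdorff sense. These are the usual consequences of the isoperimetric and compactness theorems of \cite{GN}; see also \cite{MV}.
\item[(F2)] \emph{Blow-up} \cite{FSS}. At $\sigma$-almost every point, the dilates of $E$ converge to a vertical half-space.
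\end{enumerate}
In (F1) we also have $\nu_j\sigma_j\wk\nu\sigma$, whence $|\nu_j-V|^2\sigma_j\wk|\nu-V|^2\sigma$ for every continuous $V$. Taking $V$ close to $\nu$ in $L^2_{loc}(\sigma)$, we find for uniformly bounded $u_j$ that
\begin{equation}\label{resh}
u_j\sigma_j\wk u\,\sigma\quad\Longrightarrow\quad u_j\nu_j\sigma_j\wk u\,\nu\,\sigma .
\end{equation}
We pass to subsequences without further mention.

\begin{Lem}\label{L:hardy}
Let $f\in\cM$ and $\frac34\le\beta\le1$. Outside $\Sigma$ one has, in the sense of distributions,
\begin{equation}\label{sub}
\dv(W^\beta\nabla_Sw)\ \ge\ \tfrac1{20}\,W^\beta\big(W^{-2}+|\nabla_Sw|^2\big).
\end{equation}
For every compactly supported Lipschitz function $u$ on $\R^N$,
\begin{equation}\label{hardy}
\int u^2\,W^\beta\big(W^{-2}+|\nabla_Sw|^2\big)\,dz\ \le\ C\int W^\beta|\nabla_Su|^2\,dz .
\end{equation}
\end{Lem}

\begin{proof}
Let $\pi=I-\nu\otimes\nu$. Then $D\nu=\pi M/W$ and $\nabla W=M^T\nu$, so that
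\[
(D\nu)\nu\ =\ \nabla_Sw+2J\nu/W .
\]
Since $\nu$ is $C^1$ and divergence free, the left-hand side has distributional divergence
\[
\tr\big((D\nu)^2\big)\ =\ W^{-2}\big(|\pi D^2f\,\pi|^2-2n+2|J\nu|^2\big).
\]
Also, $\dv(JP/W^2)=-2nW^{-2}-2W^{-1}\ip{J\nu}{\nabla_Sw}$. Hence
\begin{equation}\label{jac}
\dv\nabla_Sw\ =\ \frac{|\pi D^2f\,\pi|^2+2n+2|J\nu|^2}{W^2}+\frac4W\ip{J\nu}{\nabla_Sw}.
\end{equation}
The last term is at least $-\frac{40}7|J\nu|^2W^{-2}-\frac7{10}|\nabla_Sw|^2$. As $2n\ge4$ and $|J\nu|\le1$, we obtain \eqref{sub}.

Now test \eqref{sub} with $u^2\Theta(w)$, where $0\le\Theta\le1$ is smooth, nondecreasing and zero near $-\infty$. The term containing $\Theta'$ has a favorable sign. The Cauchy--Schwarz inequality and the limit $\Theta\uparrow1$ give \eqref{hardy}.
\end{proof}

\section{\textbf{Potentials of pieces of an $H$-minimal graph}}\label{S:pot}

For $u\in BV_{loc}(\R^N)$ consider the following measures on $\G$, all carried by $S$:
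\[
m=u\,\nu\,\sigma,\qquad m_T=u\,W^{-1}\sigma,\qquad
\kappa_{ac}=P_c\,\partial_au-P_a\,\partial_cu .
\]
Here $a,c\in\R^N$, and a subscript denotes the scalar product with that vector. From \eqref{chi} we get, first for smooth $u$ and then by approximation,
\begin{equation}\label{curl}
X_am_c-X_cm_a\ =\ \kappa_{ac}+2\ip{Ja}c\,m_T .
\end{equation}
If $u$ is locally Lipschitz, then $\kappa=(\nabla_Su\wedge\nu)\,\sigma$ and $|\kappa|=|\nabla_Su|\,\sigma$.

Put $\eta_c=Tm_c-X_cm_T$. Differentiating \eqref{curl} and summing cyclically gives
\[
\sum_{cyc}X_a\kappa_{a'c}\ =\ 2\sum_{cyc}\ip{Ja}{a'}\,\eta_c .
\]
Let $c$ be a coordinate vector. Since $n\ge2$, we may choose coordinate vectors $a$ and $a'=Ja$ which are orthogonal to $c$ and $Jc$. Then
\begin{equation}\label{eta}
2\eta_c\ =\ X_a\kappa_{a'c}+X_{a'}\kappa_{ca}+X_c\kappa_{aa'} .
\end{equation}

\begin{Lem}\label{L:pot}
Let $u=\chi_U$, where $U\subset\R^N$ is open with smooth boundary. There are a function $b$ and horizontal fields $\gamma,h$, all locally integrable on $\G$, such that
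\[
m\ =\ \nabla_Hb+\gamma+h .
\]
They vanish at distance greater than $1$ from the support of $m$. For every $R>0$, with $B=B_R(0)$, $B'=B_{R+1}(0)$ and $C=C(\G)$,
\begin{equation}\label{est}
\|b\|_{L^1(B)}+\|h\|_{L^\infty(B)}\le C\,(|m|+|\kappa|)(B'),\qquad
\|\gamma\|_{L^1(B)}\le C\,|\kappa|(B').
\end{equation}
Moreover, for every smooth function $\Psi$ of period $1$,
\begin{equation}\label{per}
\nabla_H\Psi(b)\ =\ -\Psi'(b)\,(\gamma+h).
\end{equation}
\end{Lem}

\begin{proof}
For $g=(\xi,\tau)\in\G$ let $g_s=(s\xi,s^2\tau)$. Every distribution $F$ satisfies
\begin{align*}
\tfrac d{ds}\,F(pg_s)&=(X_\xi F+2s\tau\,TF)(pg_s),\\
X_a\big[F(pg_s)\big]&=(X_aF+2s\ip{Ja}\xi\,TF)(pg_s).
\end{align*}
Together with \eqref{curl}, these formulas give
\begin{multline*}
\tfrac d{ds}\big[(m_a+2s\ip{Ja}\xi m_T)(pg_s)\big]\\
=X_a\big[(m_\xi+2s\tau m_T)(pg_s)\big]
+\big(\kappa_{\xi a}+2s\tau\eta_a-2s\ip{Ja}\xi\eta_\xi\big)(pg_s).
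\end{multline*}
Integrate over $s\in[0,1]$, and in $g$ against a fixed $\varrho\in C_0^\infty(B_1(0))$ of integral one. We obtain the decomposition, with
\begin{align*}
h_a(p)&=\int\varrho\,(m_a+2\ip{Ja}\xi m_T)(pg)\,dg,\\
b(p)&=-\int_0^1\!\!\int\varrho\,(m_\xi+2s\tau m_T)(pg_s)\,dg\,ds,\\
\gamma_a(p)&=-\int_0^1\!\!\int\varrho\,(\kappa_{\xi a}+2s\tau\eta_a-2s\ip{Ja}\xi\eta_\xi)(pg_s)\,dg\,ds .
\end{align*}
Eliminate $m_T$ by \eqref{curl} and $\eta$ by \eqref{eta}. Each horizontal derivative then appears in the form $s(X_cF)(pg_s)$. This is the derivative $X_c$ of $F(pg_s)$ in the variable $g$, and can be moved onto the smooth factors. Consequently $b$ and $\gamma$ are finite sums of terms
\[
\int_0^1\!\!\int\tilde\varrho(g)F(pg_s)\,dg\,ds,\qquad\tilde\varrho\in C_0^\infty(B_1(0)).
\]
For $\gamma$ the measure $F$ is a component of $\kappa$, and for $b$ it is a component of $m$ or $\kappa$. The field $h$ has the same form as $b$, with $s=1$ in place of the integral in $s$. For each $s>0$ the inner integral is a smooth function, whose $L^1(B)$ norm is at most $C|F|(B')$. This proves \eqref{est}.

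Let $Z$ be the part of $S$ above $\partial U$. Near any point outside $Z$, the measure $m$ equals $0$ or $-\nabla_H\chi_E$. Hence either $b$ or $b+\chi_E$ has there the horizontal gradient $-(\gamma+h)\in L^1$. Since $\Psi(b)=\Psi(b+\chi_E)$, the chain rule gives \eqref{per} outside $Z$. It extends across $Z$, because $\Psi(b)$ is bounded and $Z$ is a closed submanifold of codimension two.
\end{proof}

\begin{Pro}\label{P:sob}
For $f\in\cM$ and every compactly supported Lipschitz function $u$,
\begin{equation}\label{sob}
\|u\|_{L^{d/(d-1)}(\sigma)}\ \le\ C(\G)\int|\nabla_Su|\,d\sigma .
\end{equation}
Consequently $\|u\|_{L^{2d/(d-2)}(\sigma)}\le C\|\nabla_Su\|_{L^2(\sigma)}$.
\end{Pro}

\begin{proof}
By the coarea formula it suffices to prove $A^{(d-1)/d}\le C\ell$ for bounded smooth $U$, where $A=\sigma(U)$ and $\ell=|\kappa|(\G)$. This inequality is dilation invariant, so we may take $A$ equal to a small constant of our choice.

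Choose $\Psi$ with $\Psi(s)=-s$ for $|s|\le\frac14$. The function $b+\Psi(b)$ has compact support, and by \eqref{per} its horizontal gradient is $m-(1+\Psi'(b))(\gamma+h)$. Pair this with $\nu^\epsilon$ and use \eqref{cal} and \eqref{est}. We find
\[
A\ \le\ C\|\gamma\|_{L^1}+C\|h\|_{L^\infty}\,\big|\{|b|>\tfrac14\}\big|\ \le\ C\ell+C(A+\ell)^2 .
\]
For $A$ small this bounds $\ell$ from below.
\end{proof}

The next result is a Rellich theorem for functions defined on varying graphs. It requires no regularity of the limit.

\begin{Pro}\label{P:rel}
Let $f_j\in\cM$ with $E_j\to E$, and let $O\subset\G$ be bounded and open. Let $u_j$ be locally Lipschitz on $\R^N$, with $\sup_{S_j\cap O}|u_j|$ and $\int_O|\nabla_Su_j|\,d\sigma_j$ bounded. Then there is a bounded function $u$ such that, along a subsequence,
\[
\int\Phi(p,u_j(p))\,d\sigma_j\ \to\ \int\Phi(p,u(p))\,d\sigma
\]
for all continuous $\Phi$ with compact support in $O\times\R$.
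\end{Pro}

\begin{proof}
We may assume that the $u_j$ are smooth. The images of $\sigma_j$ under $p\mapsto(p,u_j(p))$ converge to a measure $d\mu_p(s)\,d\sigma(p)$, where each $\mu_p$ is a probability. We must show that almost every $\mu_p$ is a point mass.

Fix rationals $s'<s''$. By the coarea formula there are regular values $s_j\in(s',s'')$ for which the measures $|\kappa_j|$ of the sets $U_j=\{u_j>s_j\}$ are bounded in $O$. Let $|\kappa_j|\wk\lambda$ and $\chi_{U_j}\sigma_j\wk\theta\sigma$. Then
\[
\mu_p\big((s'',\infty)\big)\ \le\ \theta(p)\ \le\ \mu_p\big([s',\infty)\big),
\]
so it is enough to prove that $\theta\in\{0,1\}$ almost everywhere.

Since $\sigma$ is doubling, almost every $p$ is a Lebesgue point of $\theta$, satisfies $\lambda(B_r(p))=O(r^d)$, and has a half-space as its blow-up. When $B_r(p)$ is dilated to unit size, $\lambda$ is multiplied by $r^{1-d}$, and so it tends to zero. A diagonal argument therefore reduces us to the following situation: $E$ is a vertical half-space, $\theta$ is constant, and $|\kappa_j|\to0$ on bounded sets.

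Apply Lemma \ref{L:pot}. Then $\gamma_j\to0$ in $L^1_{loc}$, the $h_j$ are locally bounded, and $b_j\to b$ in $L^1_{loc}$ by compactness in horizontal $BV$. By \eqref{resh} we have $m_j\wk-\theta\,\nabla_H\chi_E$. Thus $b+\theta\chi_E$ has locally bounded horizontal gradient. By \eqref{per}, so does $e^{2\pi ib}$. Both functions have continuous representatives, and hence so does $e^{2\pi i\theta\chi_E}$. This forces $\theta$ to be an integer.
\end{proof}

\section{\textbf{Points of large gradient}}

\begin{Lem}\label{L:line}
Let $f_j\in\cM$ with $E_j\to E$, and let $p_j\in S_j$ satisfy $p_j\to p$ and $W_j(p_j)\to\infty$. Then $\partial E$ contains a whole line parallel to the $t$-axis which meets $\overline{B_1(p)}$.
\end{Lem}

\begin{proof}
Put $L_j=W_j(p_j)^{1/2}$ and $v_j=\big(1-(L_j/W_j)^{1/4}\big)_+$. By \eqref{sub} with $\beta=\frac34$, we have $\dv(W_j\nabla_Sv_j)\ge0$ weakly. Moser's iteration, with Proposition \ref{P:sob} and cut-off functions of the gauge, gives
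\[
v_j(p_j)^2\ \le\ C\int_{B_1(p_j)}v_j^2\,d\sigma_j .
\]
Since $v_j\le1$ and $v_j(p_j)\to1$, we have $\sigma_j(\{W_j>L_j\}\cap B_1(p_j))\ge c>0$.

Now let $u_j=\min\{1,(2w_j/\log L_j-1)_+\}$. This function equals $1$ where $W_j\ge L_j$ and vanishes where $W_j\le L_j^{1/2}$. Consider its measures $m_j$, $m_{T,j}$ and $\kappa_j$. Clearly $m_{T,j}\to0$. By \eqref{hardy} with $\beta=1$ and (F1), the integrals of $|\nabla_Sw_j|^2\,d\sigma_j$ over any fixed ball are bounded, so that $\kappa_j\to0$ as well.

By \eqref{resh}, $m_j\wk m=u\nu\sigma$, and the support of $m$ meets $\overline{B_1(p)}$. Passing to the limit in \eqref{eta} gives $Tm=0$. Hence this support is a union of lines parallel to the $t$-axis.
\end{proof}

\begin{Cor}\label{C:grad}
If $f\in\cM$ and $|f|\le\Lambda$ on $D_4$, then $W\le C(\G,\Lambda)$ on $D_2$.
\end{Cor}

\begin{proof}
Otherwise Lemma \ref{L:line} produces a limit of such graphs which contains a whole line above a point of $\overline{D_3}$. This contradicts the Hausdorff convergence in (F1).
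\end{proof}

\begin{Cor}\label{C:half}
If $N\le7$, the set $E$ in Lemma \ref{L:line} is a vertical half-space.
\end{Cor}

\begin{proof}
The vertical translates of $E$ are nested. By (F1) they converge at the two ends to minimizers $\Omega^-\times\R\subset E\subset\Omega^+\times\R$, whose boundaries both contain the line.

The sets $\Omega^\pm$ minimize the Euclidean perimeter in $\R^N$. Indeed, a better competitor, used for $|t|<L$, would gain an amount proportional to $L$ at a cost independent of $L$. By \cite{Si} they are half-spaces. Being nested with a common boundary point, they coincide.
\end{proof}

\section{\textbf{Compactness of the differences of two solutions}}

\begin{Thm}\label{T:diff}
For every $\Lambda>0$ the set
\[
\big\{\,s\,(f-g)\ \big|\ f,g\in\cM,\ \ |f|,|g|\le\Lambda\text{ on }D_4,\ \ s\ge0,\ \ s\,\|f-g\|_{L^2(D_2)}\le1\,\big\}
\]
is precompact in $L^2(D_1)$.
\end{Thm}

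\begin{proof}
Constants depend on $\G$ and $\Lambda$ only, and symbols without a subscript refer to $f$. By Corollary \ref{C:grad} we have $W,W_g\le C$ on $D_2$. The function $v=f-g$ satisfies $\nabla v=P_g-P$. Hence, almost everywhere,
\[
\ip{\nu_g-\nu}{\nabla v}=\tfrac12(W+W_g)|\nu_g-\nu|^2,\qquad
|\nabla_Sv|\le W_g|\nu_g-\nu| .
\]
Fix $\psi\in C_0^\infty(D_2)$ with $0\le\psi\le1$ and $\psi=1$ on $D_1$. Testing $\dv(\nu_g-\nu)=0$ with $\psi^{10}v$ gives
\[
\int\psi^{10}(W+W_g)|\nu_g-\nu|^2\,dz\ \le\ C\int\psi^8v^2W^{-1}dz .
\]
Put $u=\psi^5v$. From \eqref{hardy} with $\beta=\frac34$, the last two displays and H\"older's inequality, we obtain
\begin{align*}
\int u^2W^{-5/4}dz\ &\le\ C\int|\nabla_Su|^2dz\ \le\ C\int\psi^8v^2W^{-1}dz\\
&\le\ C\Big(\int u^2W^{-5/4}dz\Big)^{4/5}\Big(\int_{D_2}v^2dz\Big)^{1/5}.
\end{align*}
All these integrals are finite by \eqref{hardy}. Therefore
\begin{equation}\label{cacc}
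\int\big(u^2W^{-5/4}+|\nabla_Su|^2\big)dz\ \le\ C\int_{D_2}v^2dz .
\end{equation}

Take a sequence $s_j(f_j-g_j)$ in our set, and let $u_j=s_j\psi^5(f_j-g_j)$. By \eqref{cacc} and Proposition \ref{P:sob}, the $u_j$ are bounded in $L^{2d/(d-2)}(\sigma_j)$. Separating the sets where $W_j<\delta$ and $W_j\ge\delta$, we find
\[
\int_{\{|u_j|>L\}}u_j^2\,dz\ \le\ C\delta^{5/4}+C\delta^{-1}L^{-4/(d-2)} .
\]
So the $u_j^2$ are uniformly integrable. It remains to show, for each $L$, that the truncations $u_j^L=\max\{-L,\min\{u_j,L\}\}$ have a subsequence which converges in $L^1(D_1)$.

The $f_j$ are equi-Lipschitz on $D_2$, and we may assume that they converge uniformly there. Apply Proposition \ref{P:rel} to $u_j^L$, in a ball which compactly contains all the graphs over $D_2$. Given $\epsilon>0$, approximate the limit in $L^1(\sigma)$ by a continuous function $\varphi$ on $\G$ with $|\varphi|\le L$, so that
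\[
\limsup_j\int_{D_1}|u_j^L(z)-\varphi(z,f_j(z))|\,W_j\,dz\ \le\ \epsilon^2 .
\]
By \eqref{hardy} with $\beta=1$ we have $|D_1\cap\{W_j<\epsilon\}|\le C\epsilon$. Hence
\[
\limsup_j\int_{D_1}|u_j^L(z)-\varphi(z,f_j(z))|\,dz\ \le\ (1+CL)\,\epsilon .
\]
The functions $\varphi(z,f_j(z))$ converge uniformly, and $\epsilon$ is arbitrary. Thus $u_j^L$ is a Cauchy sequence in $L^1(D_1)$.
\end{proof}

\section{\textbf{Entire graphs of quadratic growth}}

\begin{proof}[Proof of Theorem \ref{C}]
The set $\cM_\Lambda$ is contained in the union, over the integers $R_0\ge1$, of the sets
\[
\cA\ =\ \{f\in\cM\mid |f(z)|\le\Lambda(R_0^2+|z|^2)\text{ for all }z\}.
\]
We bound the box dimension of $\cA$ independently of $R_0$.

Write $v_R(z)=R^{-2}v(Rz)$ and $\|v\|_R=\|v_R\|_{L^2(D_1)}$, and note that
\[
\|v_R\|_{L^2(D_2)}\ =\ 2^{2+N/2}\,\|v\|_{2R}.
\]
If $f\in\cA$ and $R\ge R_0$, then $f_R\in\cM$ and $|f_R|\le17\Lambda$ on $D_4$. Cover the set of Theorem \ref{T:diff}, for the constant $17\Lambda$, by $K=K(\G,\Lambda)$ sets of diameter at most $2^{-3-N/2}$.

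Suppose that $\cA'\subset\cA$ has diameter at most $\delta$ for $\|\cdot\|_{2R}$, and fix $g\in\cA'$. The functions $2^{-2-N/2}\delta^{-1}(f_R-g_R)$, $f\in\cA'$, belong to the set just covered. Consequently
\begin{equation}\label{squeeze}
\cA'\text{ is a union of $K$ sets of diameter at most $\delta/2$ for }\|\cdot\|_R .
\end{equation}
For every $R\ge R_0$, the whole of $\cA$ has diameter at most $C\Lambda$ for $\|\cdot\|_R$. Start at the radius $2^iR$ and use \eqref{squeeze} $i$ times. We see that $\cA$ is a union of $K^i$ sets of diameter at most $C\Lambda2^{-i}$ for $\|\cdot\|_R$, whatever the value of $R\ge R_0$.

For $f,g\in\cA$ we have
\[
\|f-g\|_{\cX}\ \le\ R^{2+N/2}\|f-g\|_R+C\Lambda e^{-R}.
\]
Taking $R=i$, we cover $\cA$ by $K^i$ sets of diameter at most $C\Lambda\, i^{2+N/2}2^{-i}$ in $\cX$. Hence its closure is compact, and has upper box dimension at most $D=\log_2K$.

Finally, let $m>2D$ be an integer. By \cite{HK}, the bounded linear maps $\cX\to\R^m$ which are injective on a given compact set of upper box dimension at most $D$ form a prevalent set. A countable intersection of prevalent sets is not empty, and the sets $\cA$ increase with $R_0$. Hence one such map is injective on $\cM_\Lambda$. Its components are represented by the required functions $\phi_1,\dots,\phi_m$.
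\end{proof}

\section{\textbf{Removal of the growth condition}}\label{S:growth}

\begin{Def}
Let $p=(z_p,t_p)\in S$. We call $S$ \emph{$\delta$-flat in $B_r(p)$} if there is a unit vector $e\in\R^N$ with $|\ip{z-z_p}e|\le\delta r$ on $S\cap B_r(p)$.
\end{Def}

We shall need a first variation formula. For a unit vector $e$ let $\xi=\ip ze$. Since $\dv\nu=0$,
\[
\dv(W\nabla_S\xi)\ =\ \partial_eW-\ip\nu{\nabla P_e}\ =\ 2\ip\nu{Je}\ =\ -2\ip{J\nu}{\nabla_S\xi}.
\]
Thus, for compactly supported Lipschitz $\varphi$,
\begin{equation}\label{fv}
\Big|\int\ip{\nabla_S\xi}{\nabla_S\varphi}\,d\sigma\Big|\ \le\ 2\int|\varphi|\,W^{-1}|\nabla_S\xi|\,d\sigma .
\end{equation}

\begin{Lem}\label{L:flat}
There is $\delta_0=\delta_0(\G)>0$ with the following property. If the graph of $f\in\cM$ is $\delta$-flat in $B_r(p)$ with $0<\delta\le\delta_0$, then it is $\delta/2$-flat in $B_{\vartheta r}(p)$ for some $\vartheta\in[\delta_0,\frac12]$.
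\end{Lem}

\begin{proof}
Suppose not. After translating and dilating, we have counterexamples $S_j\ni0$ which are $\delta_j$-flat in $B_1=B_1(0)$, with $\delta_j\to0$ and directions $e_j\to e$. Put $\xi_j=\ip z{e_j}$ and $\Pi=\{\ip ze=0\}$. By (F1) we may assume that $E_j\to\{\ip ze<0\}$ in $B_1$. Then, within $B_1$,
\[
\{\xi_j<-\delta_j\}\ \subset\ E_j\ \subset\ \{\xi_j\le\delta_j\}.
\]

\emph{Step 1: a smooth limit.} By \eqref{chi}, the positive measures $W_j^{-1}\sigma_j=dz$ tend to zero locally in $B_1$. Inequality \eqref{hardy} with $\beta=\frac34$ shows that the integrals of $W_j^{-5/4}dz$ are locally bounded. By H\"older's inequality,
\begin{equation}\label{small}
\int_{B_\rho}W_j^{-2}\,d\sigma_j\ \to\ 0\qquad\text{for }\rho<1 .
\end{equation}
Let $u_j=\xi_j/\delta_j$, so that $|u_j|\le1$ on $S_j\cap B_1$. Using $\zeta^2\xi_j$ in \eqref{fv}, with a cut-off function $\zeta$, we see that $\int_{B_\rho}|\nabla_Su_j|^2d\sigma_j$ is bounded. Proposition \ref{P:rel} provides a limit $u$ on $\Pi\cap B_1$, with $|u|\le1$. Moreover $\nabla_Su_j\,\sigma_j\wk V\sigma$ for some $V\in L^2_{loc}(\sigma)$.

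Since $|\nu_j-e|^2\sigma_j\wk0$ in $B_1$, the field $V$ is orthogonal to $e$. Passing to the limit in \eqref{curl}, with $a=e$ and $c\perp e$, gives $V_c=X_cu$. By \eqref{fv} and \eqref{small}, we have $\int\ip V{\nabla_H\varphi}d\sigma=0$ for $\varphi\in C_0^\infty(B_1)$. So $u$ is harmonic for the sub-Laplacian of the subgroup $\Pi$. Because $n\ge2$, the fields $X_c$ with $c\perp e$ generate the Lie algebra of $\Pi$, and $u$ is smooth by H\"ormander's theorem \cite{Ho}. Extend $u$ from $\Pi\cap B_{7/8}$ to a smooth function on $\G$ with $|u|\le1$.

\emph{Step 2: uniform convergence.} Take a smooth $\psi\ge0$, with $\psi=0$ on $B_{1/2}$ and $\psi=3$ outside $B_{3/4}$. In $B_{7/8}$ put
\[
h=\xi_j-\delta_j(u+\psi),\qquad Y=\nabla_Hh/|\nabla_Hh| .
\]
Then $\nabla_Hh=e_j+O(\delta_j)$ and $\dv_HY=O(\delta_j)$. For $s>0$, the set $F_s=E_j\cap B_{7/8}\cap\{h>s\}$ lies in $B_{3/4}$. Let
\[
A(s)=\sigma_j(B_{7/8}\cap\{h>s\}),\qquad I(s)=\int_{B_{7/8}}(h-s)_+\,d\sigma_j .
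\]

Apply the divergence theorem in $E_j$ to $\Theta(h)(Y-\nu_j^\epsilon)$, where $\Theta$ is a nondecreasing approximation of $\chi_{(s,\infty)}$. The term containing $\Theta'$ is nonnegative, and in the limit we get
\[
\int_{\{h>s\}}|\nabla_Sh|^2d\sigma_j\ \le\ C\int_{\{h>s\}}(1-\ip Y{\nu_j})\,d\sigma_j\ \le\ C\delta_j|F_s| .
\]
The divergence theorem also gives $|F_s|\le2\int_{F_s}X_{e_j}h\le2I(s)$. By \eqref{sob} and H\"older's inequality, $I\le CA^{\frac1d+\frac12}(\delta_jI)^{\frac12}$, that is,
\[
I\ \le\ C\delta_j\,A^{1+2/d},\qquad A=-I' .
\]
Integrating this differential inequality, we find that $I$ vanishes at $s+C\delta_jA(s)^{2/d}$.

Take $s=\epsilon\delta_j$ with $\epsilon>0$ fixed. Then $A(s)\to0$ by the convergence in Proposition \ref{P:rel}. Hence $u_j\le u+\epsilon+o(1)$ on $S_j\cap B_{1/2}$. The same argument for the complement of $E_j$ gives the opposite bound. Thus $\sup_{S_j\cap B_{1/2}}|u_j-u|\to0$.

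\emph{Step 3: conclusion.} In particular $u(0)=0$, and so $u(q)=\ip cz+O(\|q\|^2)$ for $q=(z,t)$ and some $c\in\R^N$. On $S_j\cap B_\vartheta$ we obtain
\[
|\ip z{e_j-\delta_jc}|\ \le\ \delta_j\big(C\vartheta^2+o(1)\big).
\]
For a fixed small $\vartheta$ and all large $j$, the graph $S_j$ is therefore $\delta_j/2$-flat in $B_\vartheta$. This is a contradiction.
\end{proof}

\begin{Pro}\label{P:growth}
If $N\le7$, then $\cM=\cM_\Lambda$ for some $\Lambda=\Lambda(\G)$.
\end{Pro}

\begin{proof}
Let $f\in\cM$. We may assume that $f(0)=0$. We claim that $S$ is not $\delta_0$-flat in $B_r(0)$ for any sufficiently large $r$.

If it is $\delta_0$-flat in $B_r(0)$, iterate Lemma \ref{L:flat}, and stop at the last radius which is at least $1$. That radius is at most $1/\delta_0$. If $i$ steps were taken, then $|\ip ze|\le2^{-i}$ on $S\cap B_1(0)$ for some unit vector $e$. The number $i$ tends to infinity with $r$, while the projection of $S\cap B_1(0)$ contains a fixed ball of $\R^N$. The claim follows.

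By Corollary \ref{C:half}, (F1) and dilation, there is $K=K(\G)$ such that $S$ is $\delta_0/4$-flat in $B_{2r}(p)$ whenever $W(p)\ge Kr$. If this happens with $r=\|p\|$, then $S$ is $\delta_0$-flat in $B_r(0)$. By the claim, $W(p)<K\|p\|$ for all $p\in S$ far from the origin. In other words,
\[
|\nabla f(z)|\ \le\ |z|+K\big(|z|+\sqrt{2|f(z)|}\big)\qquad\text{for large }|z| .
\]
Outside a compact set, the gradient of $(|z|^2+|f|)^{1/2}$ is thus bounded by a constant which depends only on $\G$. Integration along rays completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Theorem \ref{A} follows from Proposition \ref{P:growth} and Theorem \ref{C}.

The Riemannian area element of a graph in $\Hy^n$ is $\sqrt{1+|Jz-\nabla f|^2}\,dz$. Its Euler--Lagrange equation is \eqref{mse} for the function $f(z)+s$ on $\R^{2n+1}$. The map $f\mapsto f+s$ multiplies distances in the Gaussian spaces by a constant, and each linear functional of $f+s$ is an affine functional of $f$. So Theorem \ref{B} follows from the cases $n=2,3$, $k=1$ of Theorem \ref{A}.
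\end{proof}

\begin{thebibliography}{DGNP}

\bibitem[ABO]{ABO} G. Alberti, S. Baldo and G. Orlandi, \emph{Functions with prescribed singularities}, J. Eur. Math. Soc. \textbf{5} (2003).

\bibitem[Al]{Al} F. J. Almgren, \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. \textbf{84} (1966).

\bibitem[BFP]{BFP} A. Baldi, B. Franchi and P. Pansu, \emph{$L^1$-Poincar\'e inequalities for differential forms on Euclidean spaces and Heisenberg groups}, Adv. Math. \textbf{366} (2020).

\bibitem[BSV]{BSV} V. Barone Adesi, F. Serra Cassano and D. Vittone, \emph{The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations}, Calc. Var. Partial Differential Equations \textbf{30} (2007).

\bibitem[Be]{Be} S. Bernstein, \emph{Sur un th\'eor\`eme de g\'eom\'etrie et ses applications aux \'equations aux d\'eriv\'ees partielles du type elliptique}, Comm. Soc. Math. Kharkov \textbf{15} (1915).

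\bibitem[BDG]{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969).

\bibitem[BDM]{BDM} E. Bombieri, E. De Giorgi and M. Miranda, \emph{Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational Mech. Anal. \textbf{32} (1969).

\bibitem[CHMY]{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005).

\bibitem[CHY]{CHY} J.-H. Cheng, J.-F. Hwang and P. Yang, \emph{Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann. \textbf{337} (2007).

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. \textbf{146} (1997).

\bibitem[DGNP]{DGNP} D. Danielli, N. Garofalo, D. M. Nhieu and S. D. Pauls, \emph{Instability of graphical strips and a positive answer to the Bernstein problem in the Heisenberg group $\Hy^1$}, J. Differential Geom. \textbf{81} (2009).

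\bibitem[DG]{DG} E. De Giorgi, \emph{Una estensione del teorema di Bernstein}, Ann. Scuola Norm. Sup. Pisa \textbf{19} (1965).

\bibitem[EMZ]{EMZ} M. Efendiev, A. Miranville and S. Zelik, \emph{Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$}, C. R. Acad. Sci. Paris \textbf{330} (2000).

\bibitem[FM]{FM} I. Fern\'andez and P. Mira, \emph{Holomorphic quadratic differentials and the Bernstein problem in Heisenberg space}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[Fl]{Fl} W. H. Fleming, \emph{On the oriented Plateau problem}, Rend. Circ. Mat. Palermo \textbf{11} (1962).

\bibitem[FSS]{FSS} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. \textbf{13} (2003).

\bibitem[GN]{GN} N. Garofalo and D. M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. \textbf{49} (1996).

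\bibitem[GP]{GP} N. Garofalo and S. D. Pauls, \emph{The Bernstein problem in the Heisenberg group}, arXiv:math/0209065.

\bibitem[GV]{GV} G. Giovannardi and S. Verzellesi, \emph{The Bernstein problem in higher dimensional Heisenberg groups}, arXiv:2610.13913.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967).

\bibitem[HK]{HK} B. R. Hunt and V. Yu. Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999).

\bibitem[HRR]{HRR} A. Hurtado, M. Ritor\'e and C. Rosales, \emph{The classification of complete stable area-stationary surfaces in the Heisenberg group $\Hy^1$}, Adv. Math. \textbf{224} (2010).

\bibitem[La]{La} O. A. Ladyzhenskaya, \emph{Attractors for semigroups and evolution equations}, Cambridge University Press, 1991.

\bibitem[MV]{MV} R. Monti and D. Vittone, \emph{Height estimate and slicing formulas in the Heisenberg group}, Anal. PDE \textbf{8} (2015).

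\bibitem[PV]{PV} J. Pozuelo and S. Verzellesi, \emph{Existence and uniqueness of $t$-graphs of prescribed mean curvature in Heisenberg groups}, arXiv:2405.06533.

\bibitem[Ru]{Ru} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994).

\bibitem[Si]{Si} J. Simons, \emph{Minimal varieties in riemannian manifolds}, Ann. of Math. \textbf{88} (1968).

\end{thebibliography}

\end{document}
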